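\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{Stability of the Whole Lowest Bloch Band of Bose-Einstein Condensates in Optical Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The stability of the lowest Bloch band of a one dimensional condensate is studied analytically. For every even lattice with one well per cell, we prove that superfluidity, once lost, is never regained toward the zone edge, and that the onset of dynamical instability moves monotonically with the interaction. For the sinusoidal lattice we derive exact equations for the two critical interactions that stabilize the whole band. We also construct a lattice in which superfluidity is regained.
\end{abstract}

\maketitle

\section{Introduction}
A Bose-Einstein condensate (BEC) moving through an optical lattice can become unstable in two ways. It may cease to be a local minimum of the energy, which is the Landau instability, or small disturbances may grow exponentially, which is the dynamical instability. Both were predicted by mean-field theory \cite{WN,Smerzi} and have been investigated in experiments \cite{Fallani}. The interaction also deforms the Bloch bands, which develop loops \cite{nlz,WDN,Diakonov,MPS,Coles}.

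We use the dimensionless units of Wu, Diener, and Niu \cite{WDN}, in which the average density is one and
\be\label{eq:h}
H=\int{\rm d}x\,\Big\{\frac12|\psi_x|^2+(V-\mu)|\psi|^2+\frac c2|\psi|^4\Big\},\qquad c>0 .
\ee
The potential $V$ is smooth, even, non-constant, and of period $2\pi$. We call it a \emph{single-well lattice} if it is nonincreasing on $[0,\pi]$. The main example is $V=v\cos x$ with $v>0$. The lowest band consists of the states $\psi_k$, $|k|<1/2$, of least energy at average density one among those with $\psi(x+2\pi)=e^{2\pi ik}\psi(x)$. Such a state is a \emph{super-flow} if the second variation of $H$ is nonnegative for all perturbation wave numbers $q$. It is \emph{dynamically stable} if the linearized Gross-Pitaevskii equation has only real frequencies for all $q$.

For $V=v\cos x$, Ref.~\cite{WDN} reported two critical values, $c_L$ and $c_d$, above which the whole lowest band is free of the Landau and of the dynamical instability. They were computed by numerical diagonalization around an exact zone-edge solution of Bronski {\it et al.} \cite{Carr}. That computation relies on two numerical observations: the zone edge is the last state to be stabilized, and the dynamical instability begins at $q=1/2$ \cite{WN}. Later work mapped the stability regions in greater numerical detail and treated weak lattices, weak interactions, and long wavelengths analytically \cite{MPS,WN03,Taylor}. The rigorous stability results known to us concern real solutions \cite{Bronski,Rapti} or the exact solution in perturbative regimes \cite{HK,Curtis}. They do not cover the whole band or give $c_L$ and $c_d$.

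In this paper we prove the following, with no restriction on the strength of the lattice or of the interaction.

(i) In a single-well lattice there are, for each $c$, two numbers $0<k_L\le k_d\le1/2$. The state $\psi_k$ is a super-flow if and only if $|k|\le k_L$, and it is dynamically stable for $|k|\le k_d$. If $k_d<1/2$, then $k_L<k_d$, and the states just beyond $k_d$ are dynamically unstable at $q=1/2$.

(ii) In a single-well lattice $k_d$ increases strictly with $c$ until it reaches $1/2$ at a finite value $c_d$. The whole band is dynamically stable if and only if $c\ge c_d$.

(iii) For $V=v\cos x$ the whole band consists of super-flows if and only if $c\ge c_L$, where $v<c_d<c_L$. The two critical values are the only roots larger than $v$ of
\begin{align}
c_d:\quad& c=\frac3{16}+\frac{3v}2\,(1-R_{3/2}),\label{eq:cd}\\
c_L:\quad& c^2(4c-1)=2v^2(1+3c-2vR_2),\label{eq:cl}
\end{align}
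where $R_p$ is the continued fraction
\be\label{eq:cf}
R_p=\cfrac{2v}{d_p-\cfrac{4v^2}{d_{p+1}-\cfrac{4v^2}{d_{p+2}-\cdots}}}\,,\qquad d_p=p^2+\frac{4cp^2}{p^2-1}.
\ee
Both equal $v+\sqrt{v/8}+O(1)$ at large $v$.

(iv) Statement (i) fails for some even lattices that are not single-well. In them, superfluidity is lost and then regained as $k$ increases.

\section{Bloch Bands}\label{sec:band}
The lowest band is usually found numerically \cite{WN,MPS}, but the properties that we need follow from convexity. Put $\rho=c|\psi|^2$ and $J=c\,{\rm Im}(\psi^*\psi_x)$. Then $\rho$ has average $c$, and $J$ is independent of $x$ in a stationary state. By complex conjugation we may take $k\ge0$. The state $\psi_0$ is the usual positive ground state, which is a super-flow and is dynamically stable.

For $0<k<1/2$, a minimizer exists and solves the stationary equation. It has no zero, since otherwise $J=0$ and $\psi$ is real up to a constant phase, which is incompatible with the factor $e^{2\pi ik}$. Hence $\psi=\sqrt{\rho/c}\,e^{i\theta}$ with $\theta_x=J/\rho$. Of the allowed phase advances per cell, $2\pi k$ costs the least energy, so $\rho$ minimizes
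\be\label{eq:E}
E[\rho]=\int_0^{2\pi}\!\Big(\frac{\rho_x^2}{8\rho}+V\rho+\frac{\rho^2}2\Big){\rm d}x+\frac{(2\pi k)^2}{2\int_0^{2\pi}{\rm d}x/\rho}
\ee
at fixed average. Its Euler-Lagrange equation is
\be\label{eq:mu}
\mu=V+\rho+\frac{J^2}{2\rho^2}-\frac{(\sqrt\rho)_{xx}}{2\sqrt\rho}.
\ee

We use the phase $\theta$, with $\theta(0)=0$, as the coordinate, and a prime denotes ${\rm d}/{\rm d}\theta$. One cell then has length $2\pi k$. Define
\be\label{eq:A}
m=\frac{\rho^3}{J^2},\qquad b=\frac{\rho^2}{J^2},\qquad
{\cal A}=-\frac14\frac{{\rm d}^2}{{\rm d}\theta^2}+m-1 .
\ee
Here $1/m$ is the square of the local Mach number. We write $A[\eta]=\int[\,|\eta'|^2/4+(m-1)|\eta|^2\,]{\rm d}\theta$ for the quadratic form of ${\cal A}$ on one cell. Since the cell is no longer than $\pi$, Wirtinger's inequality gives, for periodic $\eta$,
\be\label{eq:W}
A[\eta]+\frac1{2\pi k}\Big|\int\eta\,{\rm d}\theta\Big|^2\ge\int m|\eta|^2{\rm d}\theta .
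\ee
At any positive $\rho$, the second derivative of $E$ in the direction $\rho\eta$ is $J$ times the left side of Eq.~(\ref{eq:W}). Thus $E$ is strictly convex. Its only critical point is the minimizer, which is therefore even. By the implicit function theorem it depends smoothly on $c$ and $k$, down to $k=0$.

In a single-well lattice, the symmetric decreasing rearrangement of $\rho$ about $x=\pi$ does not increase the first two terms of $E$ and preserves the others \cite{Kawohl}. By uniqueness, \emph{$\rho$, $m$, and $b$ are nondecreasing on the half cell} $0\le\theta\le\Theta\equiv\pi k$. They are not constant, because $V$ is not.

We shall need the response of a Bloch wave to a change of $k$ or $c$. Let $\delta$ denote the derivative at fixed $x$ along a family of waves in a given lattice, and put $\eta=\delta\rho/\rho$, $\beta=\delta J/J$, and $f=b\,\delta\mu$. Differentiating Eq.~(\ref{eq:mu}), the phase advance, and the average density gives
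\begin{gather}
{\cal A}\eta=f-\beta,\qquad\eta'(0)=\eta'(\Theta)=0,\label{eq:lin}\\
\pi\,\delta k=\int_0^\Theta(\beta-\eta)\,{\rm d}\theta,\qquad
\pi\,\delta c=J\int_0^\Theta b\eta\,{\rm d}\theta .\label{eq:dk}
\end{gather}

For $V=v\cos x$ and $c>v$, the zone-edge solution of Refs.~\cite{Carr,WDN} is $\sqrt c\,\psi_B=\sqrt{c-v}\cos(x/2)+i\sqrt{c+v}\sin(x/2)$. It has
\be\label{eq:B}
\rho_B=c-v\cos x,\qquad J_B=\tfrac12\sqrt{c^2-v^2},\qquad\mu=c+\tfrac18 .
\ee
Up to a constant, $c$ times the energy is $\int[\,c|\psi_x|^2+(\rho-\rho_B)^2\,]{\rm d}x/2$. Among normalized antiperiodic functions, both terms are minimized by $\psi_B$, and up to a phase and conjugation by no other function. A limit of minimizers is a minimizer, so by compactness $\rho\to\rho_B$ uniformly and $J\to J_B$ as $k\to1/2$.

\section{Stability of Bloch Waves}\label{sec:stab}
References \cite{WN,WDN} decide stability from a pair of coupled Bogoliubov equations. We reduce both questions to the scalar operator ${\cal A}$. Everything in this section also applies to $\psi_B$.

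We begin with the Landau instability. Write the perturbation as $\psi(\eta/2+i\chi)$ with real $\eta$ and $\chi$, and decompose them into modes that acquire the factor $e^{2\pi iq}$ over one cell. Expanding Eq.~(\ref{eq:h}) to second order and using Eq.~(\ref{eq:mu}), we find the energy per cell
\be\label{eq:d2}
\delta^2H=\frac J{2c}\Big\{A[\eta]+\int|\chi'+\eta|^2{\rm d}\theta\Big\}.
\ee
For $q\ne0$ we can choose $\chi'=-\eta$. This elimination of the phase at fixed current is familiar from superconducting wires \cite{LA}. It shows that \emph{the wave is a super-flow if and only if $\lambda_L\ge0$}, where $\lambda_L$ is the lowest periodic eigenvalue of ${\cal A}$. The instability appears in the limit $q\to0$. At $q=0$ itself, Eq.~(\ref{eq:W}) shows that $\delta^2H$ is never negative.

From now until the final remarks the lattice is single-well. On the half cell, $\lambda_L$ is the lowest eigenvalue with $\varphi'(0)=\varphi'(\Theta)=0$. Let $\lambda_d$ be the lowest one with $\varphi'(0)=\varphi(\Theta)=0$, so that $\lambda_L<\lambda_d$. In both cases the positive eigenfunction $\varphi$ is nonincreasing. Indeed, $\varphi''=4(m-1-\lambda)\varphi$ can change sign only from negative to positive, while $\varphi'(0)=0$ and $\varphi'(\Theta)\le0$.

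The odd antiperiodic functions obey $\tilde\varphi(0)=\tilde\varphi'(\Theta)=0$. Let $\tilde\lambda$ be their lowest eigenvalue, with $\tilde\varphi\ge0$, and let $\varphi$ belong to $\lambda_d$. Integrating the derivative of $\varphi'\tilde\varphi'/4-(m-1)\varphi\tilde\varphi$, which vanishes at both ends, gives
\be\label{eq:gap}
(\tilde\lambda-\lambda_d)\int_0^\Theta(-\varphi')\tilde\varphi\,{\rm d}\theta=\int_0^\Theta m'\varphi\tilde\varphi\,{\rm d}\theta>0 .
\ee
So $\lambda_d$ is the lowest antiperiodic eigenvalue, and it is simple. A real periodic function $h$ with a zero becomes antiperiodic if we reverse its sign at that zero in each cell. Therefore
\be\label{eq:Z}
A[h]\ge0\quad\text{if $\lambda_d\ge0$ and $h$ is periodic with a zero,}
\ee
with equality only if $|h|$ is a multiple of $|\varphi|$.

We turn to the dynamical instability. The linearized equations are
\be
b\eta_t=-(\chi'+\eta)',\qquad b\chi_t=-{\cal A}\eta-(\chi'+\eta).
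\ee
A mode with a nonreal frequency has zero energy. At $q=0$, Eqs.~(\ref{eq:W}) and (\ref{eq:d2}) then force $\eta=0$ and $\chi$ constant, which is a static mode. For $q\ne0$ we introduce a displacement $\xi$ with the same $q$ by $\xi'=-b\eta$, in the manner of Frieman and Rotenberg \cite{FR}. Then $\xi_t=\chi'+\eta$, and the system is equivalent to
\be\label{eq:xi}
\xi_{tt}+G\xi_t+K\xi=0,\qquad
G=b^{-1}\partial_\theta+\partial_\theta b^{-1},\qquad
K=-\partial_\theta b^{-1}{\cal A}\,b^{-1}\partial_\theta .
\ee
For a mode $e^{-i\omega t}$, the scalar product with $\xi$ gives
\be\label{eq:quad}
C\omega^2+2B\omega-A[\eta]=0,\qquad C=\int|\xi|^2{\rm d}\theta,\qquad B=\int{\rm Im}(\xi^*\eta)\,{\rm d}\theta .
\ee

We claim that \emph{the wave is dynamically stable if $\lambda_d\ge0$}. Regard complex numbers as plane vectors, let $M=\max|\xi|$, and put
\be
z=i\xi/M,\qquad h_2=z\cdot\eta={\rm Im}(\xi^*\eta)/M,\qquad h_1=\sqrt{|\eta|^2-h_2^2}\,.
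\ee
Both $h_1$ and $h_2$ are periodic. Since $z'=-ib\eta/M$ is perpendicular to $\eta$, we have $h_2'=z\cdot\eta'$ and $h_1h_1'=\eta\cdot(1-zz^T)\eta'$. The matrix $1-zz^T$ is nonnegative, so the Schwarz inequality gives $h_1'^2+h_2'^2\le|\eta'|^2$. Hence $A[\eta]\ge A[h_1]+A[h_2]$. Where $|\xi|=M$, the vector $\eta$ is parallel to the unit vector $z$, so $h_1$ vanishes there. By Eqs.~(\ref{eq:Z}) and (\ref{eq:W}),
\be
A[\eta]\ge A[h_2]\ge-\frac{B^2}{2\pi kM^2}\ge-\frac{B^2}C .
\ee
The roots of Eq.~(\ref{eq:quad}) are therefore real.

Conversely, \emph{the mode $q=1/2$ is unstable if $\lambda_d<0<\tilde\lambda$}. The operator $K$ preserves parity and $G$ reverses it. The even part $K_e$ is positive, and the odd part $K_o$ has a negative eigenvalue. For a solution growing as $e^{\gamma t}$, eliminating the even part of $\xi$ leaves
\be
\big[\gamma^2+K_o+\gamma^2G^\dagger(\gamma^2+K_e)^{-1}G\big]\xi_o=0 .
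\ee
This operator is self-adjoint with discrete spectrum, and its last term is bounded and nonnegative. Its lowest eigenvalue is continuous in $\gamma$, negative at $\gamma=0$, and positive at large $\gamma$. It therefore vanishes at some $\gamma>0$.

\section{Ordering of Bloch Waves}\label{sec:order}
The ordering of the states in the band was inferred in Ref.~\cite{WDN} from numerical phase diagrams. We prove it by finding the direction in which $\lambda_L$ and $\lambda_d$ can cross zero. Integrals in this section run over $0\le\theta\le\Theta$.

Let $\lambda$ be either eigenvalue, and suppose $\lambda=0$. In both cases $\lambda_d\ge0$. In the variable $x$, the form $JA[\varphi]$ has the integrand $\rho\varphi_x^2/4+(\rho^2-J^2/\rho)\varphi^2$. First-order perturbation theory then gives
\be\label{eq:D1}
D\equiv\delta\lambda\int\varphi^2{\rm d}\theta=\int\Big[\eta\Big(\frac{\varphi'^2}4+\varphi^2+2m\varphi^2\Big)-2\beta\varphi^2\Big]{\rm d}\theta .
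\ee
The function $\varphi^2$ has zero derivative at both ends, and ${\cal A}\varphi^2=-\varphi'^2/2-(m-1)\varphi^2$. Multiplying Eq.~(\ref{eq:lin}) by $\varphi^2$ and integrating, we can eliminate $\varphi'$:
\be\label{eq:D2}
2D=\int\big[3m\eta+3(\eta-\beta)-f\big]\varphi^2{\rm d}\theta .
\ee

We also need a sign rule of Sturm's type. Suppose that ${\cal A}w=g$ with $w'(0)=w'(\Theta)=0$, and that $w$ takes both signs. Let $I$ be a maximal interval on which $w\ne0$, and let $w_I$ equal $w$ on $I$ and zero elsewhere, extended evenly and periodically. By Eq.~(\ref{eq:Z}), $2\int_Igw\,{\rm d}\theta=A[w_I]>0$. Equality is excluded because $w_I$ vanishes on an open set. So $g$ has the sign of $w$ somewhere in $I$. In other words, \emph{the sequence of signs of $w$, read from $0$ to $\Theta$, is a subsequence of that of $g$}.

We first increase $k$ at fixed $c$. By Eq.~(\ref{eq:lin}), $\eta\equiv0$ would force $\delta\mu=\beta=0$ and hence $\delta k=0$. Since $\int b\eta\,{\rm d}\theta=0$, the function $\eta$ must take both signs. The source $f-\beta$ is monotone, so $\eta$ changes sign exactly once and in the same direction as $f-\beta$. In particular, $\beta$ and $\delta\mu$ have the same sign. If both were negative, $\eta$ would have the signs $(+,-)$. As $1/b$ is nonincreasing, this would give $\int\eta\,{\rm d}\theta\ge0$ and $\delta k<0$. Thus $\beta,\delta\mu>0$, and $\eta$ has the signs $(-,+)$. As $\varphi^2/b$ is nonincreasing,
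\be\label{eq:neg}
\int\eta\varphi^2{\rm d}\theta=\int(b\eta)\frac{\varphi^2}b\,{\rm d}\theta\le0 .
\ee
Next, ${\cal A}(\eta-\beta)=b(\delta\mu-\beta\rho)$ cannot pass from negative to positive. Since $\eta-\beta$ is negative at $\theta=0$, the sign rule gives $\eta\le\beta$ everywhere. Inserting this and Eq.~(\ref{eq:neg}) into Eq.~(\ref{eq:D2}), and using $A[\varphi]=0$, we obtain
\be
2D\le\int\big[3\beta(m-1)-f\big]\varphi^2{\rm d}\theta=-\int\Big(\frac{3\beta}4\varphi'^2+f\varphi^2\Big){\rm d}\theta<0 .
\ee

Each of $\lambda_L$ and $\lambda_d$ therefore crosses zero only downward as $k$ increases, and so at most once. Both are positive at small $k$, where $J\to0$ and $m\to\infty$. Let $k_L$ and $k_d$ be their zeros, or $1/2$ if there is none. If $k_d<1/2$, then $\lambda_L<0<\tilde\lambda$ at $k_d$, and so $\lambda_d<0<\tilde\lambda$ just beyond it. With Sec.~\ref{sec:stab}, this proves (i).

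We now increase $c$ at fixed $k$, at a point where $\lambda_d=0$. Put $\zeta=\beta-\eta$, so that
\be
\int\zeta\,{\rm d}\theta=0,\qquad{\cal A}\zeta=b(\beta\rho-\delta\mu).
\ee
As before, $\zeta$ is not identically zero, so it takes both signs, and $\beta$ and $\delta\mu$ have the same sign. Suppose they are positive. Then $\zeta$ has the signs $(-,+)$, so $\eta(0)\ge\beta>0$. Since $f-\beta$ is nondecreasing, the sign rule gives $\eta\ge0$, and hence $\delta c>0$. Negative signs would likewise give $\delta c<0$, so the supposition is correct.

Two monotonicity properties follow. For any constant $\kappa>0$,
\be
{\cal A}(\eta-\kappa)=b\big[\delta\mu-\kappa\rho-(\beta-\kappa)J^2/\rho^2\big].
\ee
If $\kappa\ge\beta$, the bracket decreases with $\rho$. If $\kappa<\beta$, it is concave in $\rho$, which excludes the signs $(+,-,+)$, and moreover $\eta(0)>\kappa$. In neither case can $\eta-\kappa$ pass from negative to positive. Hence \emph{$\eta$ is nonincreasing}. Also, $\varphi\eta'-\eta\varphi'$ vanishes at $0$ and is nonnegative at $\Theta$. Its derivative $4(\beta-f)\varphi$ can change sign only from positive to negative, so it is nonnegative throughout. Hence \emph{$\eta/\varphi$ is nondecreasing}.

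Put $P=-\varphi'/\varphi\ge0$ and $Y=\int_\theta^\Theta\zeta\,{\rm d}\theta$. Since $\zeta$ is nondecreasing with zero mean, $Y\ge0$ and $Y\ge\ell\zeta$, where $\ell=\Theta-\theta$. We use $A[\varphi]=0$ and $(\varphi'^2/4+\varphi^2)'=2m\varphi\varphi'$ in Eq.~(\ref{eq:D1}) and integrate by parts, which gives
\be\label{eq:D3}
D=\int m\varphi^2(\eta-\zeta+2PY)\,{\rm d}\theta .
\ee
The integrand is positive near $\theta=0$ and nonnegative wherever $\zeta\le\eta$. At a point where $\zeta>\eta$, it suffices to show $P\ell\ge1/2$. At such a point $\eta<\beta/2\le\eta(0)/2$, and so $\varphi<\varphi(0)/2$. There are three cases.

If $\ell<\Theta/3$, then $\ell<\pi/6$. Comparing $\varphi''\ge-4\varphi$ with $\sin2(\Theta-\theta)$ gives $P\ell\ge2\ell\cot2\ell>\pi/(3\sqrt3)>1/2$. If $m(\theta)\ge1$, then $\varphi$ is convex on $[\theta,\Theta]$ and vanishes at $\Theta$, so $P\ell\ge1$. Otherwise $\ell\ge\theta/2$ and $\varphi$ is concave on $[0,\theta]$. Then $-\varphi'\ge[\varphi(0)-\varphi]/\theta>\varphi/\theta$, and again $P\ell>1/2$.

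Thus $D>0$, and $\lambda_d$ crosses zero only upward as $c$ increases. It follows that $k_d$ increases strictly while it is below $1/2$, and stays at $1/2$ once it arrives. To see that it does arrive, compare the energy of $\psi_k$ with that of a plane wave. This bounds $\int[\,|\psi_x|^2+c(|\psi|^2-1)^2\,]{\rm d}x$ uniformly in $c$ and $k$. Hence $|\psi|^2\to1$ and $m\to\infty$ uniformly as $c\to\infty$. At $c=c_d$ itself, $\lambda_d\ge0$ for all $k$ by continuity. This proves (ii).

\section{Critical Values}\label{sec:crit}
We now take $V=v\cos x$ and derive the two curves that Ref.~\cite{WDN} obtained numerically. Along the family (\ref{eq:B}), with $\delta c=1$, we have $\eta=1/\rho$ and $f=m\eta$. Since $\delta k=0$, the constant $\beta$ is the mean of $\eta$ over $\theta$. Equation (\ref{eq:D2}) becomes
\be
2D=\int_0^{\pi/2}\big[2f+3(\eta-\beta)\big]\varphi^2{\rm d}\theta>0,
\ee
because $\eta$ and $\varphi^2$ are both nonincreasing. So for $\psi_B$ both eigenvalues cross zero only upward. Explicitly, $m=4(c^2-v^2)^2/(c+v\cos2\theta)^3$. This is uniformly large at large $c$, where both eigenvalues are positive. As $c\to v$ it tends to zero uniformly away from $\theta=\pi/2$, and both are negative. Hence $\lambda_d$ and $\lambda_L$ have one zero each in $c>v$. Call these $c_d$ and $c_L$, with $c_d<c_L$.

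These zeros govern the whole band. For $c>c_L$, $\lambda_L$ has a positive limit as $k\to1/2$. By Sec.~\ref{sec:order} it is then positive for all $k$, and by continuity it is nonnegative at $c=c_L$. For $v<c<c_L$ it is negative near the zone edge. The same argument applies to $\lambda_d$, so the present $c_d$ is the one in (ii). For $c\le v$, (i) and (ii) give $k_L<k_d<1/2$.

To locate the zeros, put $n=\rho\varphi$. From $\rho_x^2+4J^2=\rho(c+v\cos x)$ we find
\be\label{eq:n}
-4J^2{\cal A}\varphi={\cal T}n\equiv\rho n_{xx}-\rho_xn_x+(c-4\rho^2)n .
\ee
We need an even solution of ${\cal T}n=0$, antiperiodic for $c_d$ and periodic for $c_L$. Any such solution belongs to the lowest eigenvalue of its symmetry class. Indeed, with $\Theta=\pi/2$ and $m>0$, the next eigenvalues exceed $9/4-1$ and $1-1$, respectively.

Since $({\cal T}n)_x=\rho\,[n_{xxx}+(1-4\rho)n_x-8\rho_xn]$, the function ${\cal T}n$ is constant if and only if the coefficients of $n=\sum_pn_pe^{ipx}$ satisfy
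\be\label{eq:rec}
p(1-4c-p^2)n_p+2v\big[(p+1)n_{p-1}+(p-1)n_{p+1}\big]=0 .
\ee
For $p>1$, the substitution $n_p=pa_p$ turns this into $d_pa_p=2v(a_{p-1}+a_{p+1})$. Because $d_p>4v$, the continued fraction (\ref{eq:cf}) converges, with $0<R_p<1$ and $R_p=O(p^{-2})$. It satisfies $R_p=2v/(d_p-2vR_{p+1})$, so $a_p=R_pa_{p-1}$ is a rapidly decaying solution. By the maximum principle it is the only decaying solution, up to a factor.

In the antiperiodic case $p$ is a half integer, and the constant ${\cal T}n$ is automatically zero. The equation at $p=1/2$, with $n_{-1/2}=n_{1/2}$ and $n_{3/2}=3R_{3/2}n_{1/2}$, is Eq.~(\ref{eq:cd}). In the periodic case the equation at $p=0$ holds by evenness, and that at $p=1$ gives $n_1=vn_0/c$. Also $n_2=2R_2n_1$. The constant vanishes when the average of ${\cal T}n$ does, that is, when
\be
2vn_1+cn_0-4\big[(c^2+v^2/2)n_0-2cvn_1+v^2n_2/2\big]=0 .
\ee
This is Eq.~(\ref{eq:cl}). Each step is reversible, so each of the two equations has exactly one root larger than $v$.

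For a weak lattice, expanding the roots gives
\be
c_d=\frac3{16}+\frac32v-\frac56v^2+O(v^3),\qquad c_L=\frac14+14v^2+O(v^4).
\ee
The constant terms are the limits found in Ref.~\cite{WDN}.

For deep lattices it is convenient to have elementary bounds. Put $\Gamma=\sqrt{32v}$, $\tau_1=\Gamma\tanh\Gamma$, and $\Lambda=16(c-v)$. We show that, for every $v>0$,
\be\label{eq:bounds}
\Lambda_-\le16(c_d-v)<16(c_L-v)\le\Lambda_+,\qquad\Lambda_-=\frac{\Gamma^2\tau_1}{\Gamma^2-\tau_1},
\ee
where $\Lambda_+$ is the positive root of $\Lambda^2+(\tau_1-4)\Lambda=2\Gamma^2$.

For the lower bound, let ${\cal T}n=0$ and define $y=(n_x\sin x-n\cos x)/(4\rho)$. Differentiation gives $y_x=n\sin x$, and hence
\be
y_{xx}-2\cot x\,y_x+4v\cos x\,y=4c\,y .
\ee
This is a spheroidal equation in which $c$ appears only as the eigenvalue. With $s=\cos(x/2)$ it reads
\be\label{eq:y}
(1-s^2)\big(y_{ss}-2y_s/s-\Gamma^2y\big)=\Lambda y-sy_s .
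\ee
At $c=c_d$, the function $n$ has one sign on $0<s\le1$ and a simple zero at $s=0$, where $y=0$. Since $y_s=-4sn$, we may take $y>0$, with $y\propto s^3$ near $s=0$. The ratio $\sigma=sy_s/y$ is smooth on $[0,1]$, with $\sigma(0)=3$ and $\sigma(1)=\Lambda$, and it obeys
\be
s\sigma_s=3\sigma-\sigma^2+\Gamma^2s^2+\frac{s^2(\Lambda-\sigma)}{1-s^2}.
\ee
Where $\sigma=\Lambda$ and $0<s<1$, this gives $s\sigma_s=\Gamma^2s^2-\Lambda(\Lambda-3)$. At $s=1$, $\sigma_s$ is twice the same expression.

Suppose $\sigma>\Lambda$ on a maximal interval $(s_1,s_2)$. At $s_2$ we get $\Lambda(\Lambda-3)\ge\Gamma^2s_2^2$, so $\Lambda>3$ and $s_1>0$. At $s_1$ we then get $\Lambda(\Lambda-3)\le\Gamma^2s_1^2$, a contradiction. The right side of Eq.~(\ref{eq:y}) is therefore nonnegative. The positive function $y_0=\Gamma s\cosh\Gamma s-\sinh\Gamma s$ makes the left side vanish. Hence $s^{-2}(y_0y_s-yy_{0,s})$ is nondecreasing, and it starts from zero. At $s=1$ this gives $\Lambda\ge y_{0,s}/y_0=\Lambda_-$.

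For the upper bound, insert the periodic function $n=\cosh\Gamma s$ into Eq.~(\ref{eq:n}). With $\tau=\Gamma s\tanh\Gamma s$,
\be
64\,\frac{{\cal T}n}n=\big[2\Gamma^2+4\Lambda-\Lambda^2-\Lambda\tau_1\big]+\Lambda(\tau_1-\tau)-\Gamma^2(1-s^2)(\Lambda-\tau).
\ee
The bracket is nonpositive for $\Lambda\ge\Lambda_+$. Since $s^2\tau_1\le\tau\le\tau_1$, the remaining terms add up to at most $(1-s^2)[\Lambda\tau_1-\Gamma^2(\Lambda-\tau_1)]$, which is nonpositive for $\Lambda\ge\Lambda_-$. When both conditions hold, ${\cal A}(n/\rho)\ge0$, and multiplying by the positive ground state gives $\lambda_L\ge0$. So $16(c_L-v)\le\max(\Lambda_-,\Lambda_+)$. By the lower bound, the maximum is $\Lambda_+$.

At large $\Gamma$ we have $\Lambda_-=\Gamma+1+O(1/\Gamma)$ and $\Lambda_+=\Gamma+4/3+O(1/\Gamma)$. Both critical values therefore satisfy
\be
\frac1{16}+O(v^{-1/2})\le c-v-\sqrt{v/8}\le\frac1{12}+O(v^{-1/2}),
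\ee
which completes the proof of (iii). Reference \cite{WDN} reported, without an explanation, small oscillations of these curves along a straight line. We see that neither curve stays within a bounded distance of any straight line.

We close with two remarks. First, the ordering (i) depends on the shape of the lattice, as stated in (iv). Any smooth, even, positive $\rho$, together with a current $J$ for which $k<1/2$, defines a potential through Eq.~(\ref{eq:mu}). By convexity it is a lowest-band state of that potential. We may prescribe $\rho$ as a function of $\theta$, because a rescaling of $x$ restores the period $2\pi$ without changing $m$. The Landau criterion and Eqs.~(\ref{eq:lin}), (\ref{eq:dk}), and (\ref{eq:D1}) do not require monotonicity.

Fix a large $T$, and divide the half cell into two intervals of lengths $\alpha_1,\alpha_2<\pi/4$, with $\tan2\alpha_1=2T$ and $\tan2\alpha_2=T$. Let $\rho^2$ be constant on each, with values in the ratio $7:4$. Join the two values smoothly through a peak of $\rho$ at $\theta=\alpha_1$, of height $Z$ and width $Z^{-5/2}$. As $Z\to\infty$, the function $\rho^2$ tends to the step function in $L^1$. With a suitable $J^2$ of order $Z^{1/2}$, the function $m$ tends to a point mass of weight $3T/2$ at $\alpha_1$. The limiting operator has $\lambda_L=0$, with
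\be
\varphi=\frac{\cos2\theta}{\cos2\alpha_1}\quad(\theta\le\alpha_1),\qquad
\varphi=\frac{\cos2(\Theta-\theta)}{\cos2\alpha_2}\quad(\theta\ge\alpha_1).
\ee
Since $\lambda_L$ is continuous and strictly decreasing in $J$, we can choose $J$ so that $\lambda_L=0$ exactly at each large $Z$. The quadratic forms converge in norm on $H^1$, and the left side of Eq.~(\ref{eq:W}) remains coercive because $k<1/2$. So $\varphi$, $\eta$, and $D$ converge, and it suffices to compute in the limit.

Take $\beta=1$. Equation (\ref{eq:lin}) is solvable for $f=7/6$ on the first interval and $f=2/3$ on the second. Its solution on the two intervals is
\be
\eta=-\tfrac16+\big(\eta_0+\tfrac16\big)\varphi,\qquad\eta=\tfrac13+\big(\eta_0-\tfrac13\big)\varphi .
\ee
The integrals of $\varphi$ over the two intervals are $T$ and $T/2$, and $\varphi'^2/4+\varphi^2$ equals $1+4T^2$ and $1+T^2$ there. The condition $\delta c=0$ gives $\eta_0=-1/18+O(1/T)$. Equations (\ref{eq:dk}) and (\ref{eq:D1}) then give
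\be
\pi\,\delta k=\frac T{12}+O(1)>0,\qquad D=\frac{T^3}4+O(T^2)>0 .
\ee
Thus $\lambda_L$ crosses zero upward as $k$ increases. The states at small $k$ are super-flows, so in this smooth lattice the superfluid part of the band is disconnected. This proves (iv).

Second, our results concern linear stability in mean-field theory, and two questions about individual states remain. We have proved dynamical instability on an interval just beyond $k_d$, but not on the whole range from $k_d$ to the zone edge. We have also not determined whether $k_L$, like $k_d$, is monotone in $c$. Neither point affects the conditions (ii) and (iii) for the stability of the whole band.

\end{document}
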